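\documentclass[a4paper,oneside]{article}
\usepackage[scale=0.80,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\dR}{\mathsf{R}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Hd}{\mathsf{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Diagonal Discrete Hodge Operators for Anisotropic Problems\\ on Arbitrary Point Sets}
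\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diagonal discrete Hodge operators make compatible schemes explicit in time and reduce each constitutive law to one positive number per degree of freedom. They are classically tied to orthogonal meshes and isotropic media. We remove both restrictions by allowing the simplices of the complex to overlap. On every point set with covering radius $h$, a closed formula yields a complex with edges of length $O(h)$ and positive diagonal Hodge operators in all degrees, for anisotropic tensors prescribed independently in each degree. In dimension three, all symmetric positive definite tensors are admissible. In any dimension, we determine the admissible tensors up to the boundary of an explicit cone. The schemes reproduce constant fields exactly, satisfy uniform Poincar\'e inequalities, and allow a time step of order $h$. They converge without spurious modes on Lipschitz domains with measurable coefficients. For smooth periodic data, the energy error is $O(h)$ and the eigenvalue error is $O(h^2)$.
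\end{abstract}

\section{Introduction}

Simulations of heat flow or electromagnetic waves in layered and crystalline media have to combine full material tensors with unstructured geometric data. We consider, on a domain $\Omega$ of dimension $n$, the model problems
\begin{align}
(du,dv)_A+\kappa\,(u,v)_A&=(F,v)_A &&\text{for all } v, \label{eq:source}\\
(du,dv)_A&=\lambda\,(u,v)_A &&\text{for all } v, \label{eq:eigen}
\end{align}
with periodic or homogeneous essential boundary conditions. Here $u$ and $v$ are $k$-forms, $0\le k\le n-1$, and $(\alpha,\beta)_A=\int_\Omega A_k\alpha\cdot\beta$ on $k$-forms. For $k=0$, this is anisotropic diffusion with conductivity $A_1$. For $n=3$ and $k=1$, it is Maxwell's system with permittivity $A_1$ and inverse permeability $A_2$.

A compatible scheme replaces $d$ by an incidence matrix and each $A_k$ by a discrete Hodge operator; see Hiptmair~\cite{Hip} and Bonelle and Ern~\cite{BE}. The most favorable case is that of a positive \emph{diagonal} operator. It gives two-point fluxes and a maximum principle for diffusion, and it gives Yee's explicit scheme~\cite{Yee} for Maxwell's equations. As recalled in~\cite{BE}, such operators are available for orthogonal meshes and isotropic media. This is the setting of covolume methods~\cite{Nic} and of Discrete Exterior Calculus~\cite{DHLM}, whose convergence has been analyzed on well-centered meshes by Guzm\'an and Potu~\cite{GP} and by Wasserman~\cite{Was}. A change of metric absorbs one constant tensor, but not two unrelated ones, and short dual edges restrict the time step.

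Several ways around these restrictions have been explored. Bossavit and Kettunen~\cite{BK} lumped the Whitney mass matrix on tetrahedra, but the entries need not be positive. Werner and Cary~\cite{WC}, Codecasa and Politi~\cite{CP}, and Lee and Winther~\cite{LW} keep local updates with non-diagonal operators. For scalar diffusion on lattices, positivity is recovered by widening the stencil, following Motzkin and Wasow~\cite{MW}; see also~\cite{FM}. The closest works to ours are the meshfree schemes of Trask, Bochev and Perego~\cite{TBP} and of Shaffer, Kinch, Hsieh and Trask~\cite{SKHT}. In~\cite{SKHT}, diagonal operators on vertices and edges are obtained from a global quadratic program, and the extension to higher degrees is regarded as computationally intractable. Diagonal weights on sampled complexes are also studied in data analysis~\cite{LWZ,LM}, for isotropic laws and with a number of neighbors tending to infinity.

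Section~\ref{sec:setting} defines the scheme and states the main results. We keep the given points as vertices and let the simplices overlap. The Hodge operators are then given by the local formula~\eqref{eq:wg}--\eqref{eq:w}. To our knowledge, this is the first construction of positive diagonal Hodge operators in all degrees that is consistent and stable on arbitrary point sets for arbitrary anisotropic media in three dimensions. It provides a Yee scheme for any permittivity and permeability, with a bounded stencil on quasi-uniform points and a time step that is unaffected by nearly coincident, coplanar or cospherical points.

Section~\ref{sec:algebraic} is algebraic. It states a stability condition and a consistency condition, and derives the error estimates from them. Section~\ref{sec:design} verifies these conditions. The main tool is a reconstruction operator that commutes with $d$ and whose basis functions are everywhere \emph{parallel to their own simplex}. This property replaces the orthogonality of a dual mesh. The reconstruction is a variation on Whitney's formula~\cite{Whi}, built on the sparse weights of Martins and Astudillo~\cite{MA}, which are compactly supported relatives of maximum-entropy basis functions~\cite{AO}. We also use the decomposition of tensors from~\cite{MW}, mollified de Rham maps as in~\cite{CW}, and the classical method of acyclic carriers.

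Section~\ref{sec:limits} shows that neither the class of tensors (up to its boundary) nor the order of consistency can be improved. Section~\ref{sec:conclusions} lists what is left open. Appendices~\ref{app:boundary} and~\ref{app:quadrature} treat the boundary and a second-order quadrature estimate.

\section{Discrete setting and main results}\label{sec:setting}

\subsection{The continuous problem}

Let $\Tor=\Real^n/\mathbb{Z}^n$. Objects on $\Tor$ are identified with periodic objects on $\Real^n$. The set $\Omega$ is either $\Tor$, or a domain with closure in $(0,1)^n$ whose boundary is locally a Lipschitz graph. We identify $k$-vectors and $k$-covectors through the Euclidean product.

Let $L^k$ be the space of square-integrable $k$-forms on $\Tor$ that vanish outside $\Omega$. Let $V^k$ consist of those $u\in L^k$ whose distributional derivative $du$ on $\Tor$ is square-integrable. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Tor)$, and $\|u\|_d=\|u\|+\|du\|$.

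We use the following classical facts~\cite{Pic}. The complex $(V^k,d)$ has closed ranges and finite-dimensional cohomology, and the $A$-orthogonal complement of $\ker d$ in $V^k$ embeds compactly in $L^k$. Thus \eqref{eq:eigen} has positive eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$, with $A$-orthonormal eigenforms $\alpha_1,\alpha_2,\dots$ spanning that complement. In \eqref{eq:source} we take $F\in L^k$ and $\kappa>0$. The value $\kappa=0$ is also allowed if $k=0$ and $\Omega\ne\Tor$.

\subsection{Admissible tensors}

Let $\cP_k$ be the closed convex cone generated by the matrices $\xi\xi^T$, where $\xi=\xi_1\wedge\dots\wedge\xi_k$ is a decomposable $k$-vector. Let $\ri\cP_k$ be its relative interior. Throughout, we assume that
\begin{equation}\label{eq:ass}
A_k:\Tor\to\cA_k \text{ is measurable, where $\cA_k$ is a compact subset of } \ri\cP_k,\qquad 0\le k\le n.
\end{equation}
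For $k\in\{0,1,n-1,n\}$, every $k$-vector is decomposable. Hence, \emph{for $n\le3$, assumption \eqref{eq:ass} only says that the tensors are symmetric, bounded and uniformly positive definite.}

In any dimension, $\ri\cP_k$ contains the matrix $\Lambda^kg^{-1}$ induced on $k$-covectors by a metric $g$. Indeed, the identity is a positive multiple of the average of $\xi\xi^T$ over all unit decomposable $\xi$, and $\cP_k$ is invariant under linear changes of variables.

\begin{lemma}[Decomposition]\label{lem:dec}
There are constant metrics $g_1,\dots,g_p$, a number $c>0$, and smooth functions $\hat a_{kj}\ge c$ defined near $\cA_k$ in the span of $\cP_k$, such that $A=\sum_j\hat a_{kj}(A)\,\Lambda^kg_j^{-1}$ for all $A\in\cA_k$ and all $k$.
\end{lemma}

\begin{proof}
We have $\Lambda^kg^{-1}=\sum_I\xi_I\xi_I^T$, where the $\xi_I$ are the wedge products of a $g$-orthonormal basis. Letting $g^{-1}$ tend to a projection of rank $k$ shows that these matrices generate a dense convex subcone of $\cP_k$. This subcone therefore contains $\ri\cP_k$.

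Let $\cA_k'\subset\ri\cP_k$ be a compact neighborhood of $\cA_k$. Cover it by the interiors of finitely many simplices with vertices in $\ri\cP_k$, and glue their barycentric coordinates with a partition of unity. This gives a decomposition on $\cA'_k$ with smooth nonnegative coefficients. Merge the lists of metrics over $k$, and apply the decomposition to $A-c\sum_j\Lambda^kg_j^{-1}$ with $c$ small.
\end{proof}

When the degree $k$ is clear, we write $a_j(y)=\hat a_{kj}(A_k(y))$ and $G_j=\Lambda^kg_j^{-1}$, so that $A_k=\sum_ja_jG_j$. In degree $n+1$ we set $a_j=1$.

\subsection{The complex and the discrete Hodge operators}

Let $X\subset\Tor$ be finite, with $\dist(y,X)\le h$ for all $y$. Nothing else is assumed about $X$. A $k$-simplex $\sigma$ is a set of $k+1$ points $x_0,\dots,x_k$ of the periodic lift of $X$, possibly affinely dependent, with a chosen orientation. Its barycenter is $b_\sigma$, and its $k$-vector is $\vec\sigma=\frac1{k!}(x_1-x_0)\wedge\dots\wedge(x_k-x_0)$. The de Rham map is $\dR\alpha(\sigma)=\int_\sigma\alpha$, and $\delta$ is the simplicial coboundary, so that $\delta\dR=\dR d$.

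Given a metric $g$ and a length $\eps$, define for $(y,s)\in\Real^n\times\Real$
\begin{equation}\label{eq:S}
m_x=c_g\,\eps^{-n-2}|\Vor(x)|,\qquad \psi_x(y,s)=m_x\big(s-|x-y|_g^2\big)_+,\qquad S=\sum_{x\in X}\psi_x .
\end{equation}
Here $\Vor(x)$ is the Euclidean Voronoi cell of $x$, and $c_g^{-1}=\int(1-|z|_g^2)_+\,dz$. Set $U_\sigma=\{(y,s):|x-y|^2_g<s\text{ for all }x\in\sigma\}$ and
\begin{equation}\label{eq:wg}
w^g_\sigma=2^k\,k!\,(k+2)!\ \prod_{x\in\sigma}m_x\int_{U_\sigma}(1-S)_+\,dy\,ds .
\end{equation}
We take $\eps=Lh$, where $L$ is a constant fixed in Section~\ref{sec:constants}, and set
\begin{equation}\label{eq:w}
w_\sigma=\sum_{j=1}^p\bar a_j(\sigma)\,w_\sigma^{g_j},\qquad \bar a_j(\sigma)=\avg_{B(b_\sigma,h)}a_j .
\end{equation}
The complex $\cX$ consists of the simplices of dimension at most $n+1$ with $w_\sigma>0$. It is closed under taking faces. The discrete Hodge operator is $\Hd_k=\operatorname{diag}(w_\sigma)$.

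Boundary conditions are imposed through a set $D_h$ that differs from $\Tor\setminus\Omega$ only within distance $O(h)$ of $\partial\Omega$; see Lemma~\ref{lem:boundary}. It is empty if $\Omega=\Tor$. Let $C^k$ be the space of periodic $k$-cochains on $\cX$ that vanish on the simplices with all vertices in $D_h$. Summing over one period, we set
\[
\ip{f}{f'}=\sum_\sigma w_\sigma f(\sigma)f'(\sigma),\qquad \|f\|_h^2=\ip ff,\qquad \|f\|_\delta^2=\|f\|_h^2+\|\delta f\|_h^2 .
\]
The discrete problems are to find $u_h\in C^k$ such that, for all $f\in C^k$,
\[
\ip{\delta u_h}{\delta f}+\kappa\ip{u_h}{f}=\ip{\Pi F}{f},\qquad\text{respectively}\qquad \ip{\delta u_h}{\delta f}=\lambda_h\ip{u_h}{f}.
\]
Here $\Pi$ is the mollified de Rham map \eqref{eq:PiW}. The positive discrete eigenvalues are denoted by $\lambda_{1,h}\le\lambda_{2,h}\le\dots$.

\subsection{Main results}

\begin{theorem}[Existence and stability]\label{thm:stab}
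Assume \eqref{eq:ass}. There are $L$, $C$ and $h_0$, depending only on $n$, $\Omega$ and the sets $\cA_k$, such that the following holds for every $X$ with $h\le h_0$ and every $0\le k\le n$.
\begin{enumerate}
\item[(a)] The vertex set of $\cX$ is $X$, and its simplices have diameter at most $Ch$. In particular, if the points are $ch$-separated, each vertex lies in a number of simplices bounded independently of $h$.
\item[(b)] If $\Omega=\Tor$ and $A_k$ is constant, then for all constant $k$-forms $\alpha,\beta$,
\[
\delta^T\Hd_k\dR\alpha=0,\qquad \ip{\dR\alpha}{\dR\beta}=A_k\alpha\cdot\beta .
\]
\item[(c)] For all $f\in C^k$, \ $C^{-1}\dist_h(f,\ker\delta)\le\|\delta f\|_h\le Ch^{-1}\|f\|_h$.
\end{enumerate}
\end{theorem}

The first identity in (b) says that the weights form an equilibrium stress in the sense of Lee~\cite{Lee}. By (c), the Yee scheme
\[
b^{m+1/2}=b^{m-1/2}-\Delta t\,\delta e^m,\qquad e^{m+1}=e^m+\Delta t\,\Hd_1^{-1}\delta^T\Hd_2\,b^{m+1/2}
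\]
satisfies the leapfrog stability condition $\Delta t\,\|\delta\|<2$ as soon as $\Delta t<2h/C$.

\begin{theorem}[Convergence]\label{thm:conv}
Assume \eqref{eq:ass}, and let $h\to0$ along any sequence of point sets. Then $\|\Pi\alpha\|_h^2\to(\alpha,\alpha)_A$ for all $\alpha\in V^k$, and the following holds.
\begin{enumerate}
\item[(a)] For small $h$, $\Pi$ induces an isomorphism in cohomology in degrees $0,\dots,n$.
\item[(b)] The solutions of the source problem satisfy $\|u_h-\Pi u\|_\delta\to0$.
\item[(c)] For every $i$, $\lambda_{i,h}\to\lambda_i$. The $\|\cdot\|_\delta$-distance from $\Pi\alpha_i$ to the span of the discrete eigenvectors with indices $\{l:\lambda_l=\lambda_i\}$ tends to zero.
\item[(d)] If $\Omega=\Tor$ and the data are smooth, the errors in {\rm(b)} and in the eigenvectors are $O(h)$, and $|\lambda_{i,h}-\lambda_i|=O(h^2)$.
\item[(e)] If the tensors, $F$, $u$, $du$, the eigenforms and their exterior derivatives lie in $BV(\Tor)\cap L^\infty(\Tor)$, these errors are $O(h^{1/2})$ and $O(h)$ respectively.
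\end{enumerate}
The constants in {\rm(d)} and {\rm(e)} depend on the data and on $i$, but not on $X$.
\end{theorem}

\section{Algebraic viewpoint}\label{sec:algebraic}

\subsection{Two design conditions}

Let $\Gamma_h$ be the boundary layer of width $O(h)$ from Lemma~\ref{lem:boundary}, which is empty if $\Omega=\Tor$. Set
\[
\omega_h(\alpha)=h\|\alpha\|+\sup_{|z|\le h}\|\alpha(\cdot+z)-\alpha\|,\qquad
\varpi_h(\alpha)=\omega_h(\alpha)+\sum_j\omega_h(a_j\alpha)+\|\alpha\|_{L^2(\Gamma_h)} .
\]
Then $\varpi_h(\alpha)\to0$ for every $\alpha\in L^k$. It is $O(h)$ for smooth periodic data and $O(h^{1/2})$ for data in $BV\cap L^\infty$. The conditions are the following, for $0\le k\le n$.

\begin{description}
\item[(H1) Stability.] There are linear maps $\Pi:L^k\to C^k$, $W:C^k\to V^k$ and $K:C^{k+1}\to C^{k}$, with $K=0$ on $C^0$, such that $\delta\Pi=\Pi d$ on $V^k$, $dW=W\delta$, and
\[
1-\Pi W=\delta K+K\delta\ \text{ on }C^k,\qquad \|\Pi\|+\|W\|+h^{-1}\|K\|+h\|\delta\|\le C .
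\]
The operator norms refer to $\|\cdot\|$ and $\|\cdot\|_h$.
\item[(H2) Consistency.] For $\alpha\in L^k$, $f\in C^k$ and $\beta\in V^k$,
\[
|\ip{\Pi\alpha}{f}-(\alpha,Wf)_A|\le C\varpi_h(\alpha)\|f\|_\delta,\qquad
|\ip{\Pi\alpha}{\Pi\beta}-(\alpha,\beta)_A|\le C\varpi_h(\alpha)\|\beta\|_d .
\]
\end{description}

For the eigenvalue rates we also need
\begin{equation}\label{eq:gram}
\ip{\Pi\alpha}{\Pi\beta}-(\alpha,\beta)_A=
\begin{cases}
O(h^2)&\text{if $\Omega=\Tor$ and $\alpha,\beta,A_k$ are smooth},\\
O(h)&\text{if }\alpha,\beta,A_k\in BV\cap L^\infty .
\end{cases}
\end{equation}
All three statements are proved in Section~\ref{sec:design}. We now derive Theorem~\ref{thm:stab}(c) and Theorem~\ref{thm:conv} from them.

\subsection{Poincar\'e inequality, cohomology and source problem}

Let $f\in C^k$. Write $Wf=z+b$ with $dz=0$ and $\|b\|\le C\|dWf\|\le C\|\delta f\|_h$. Then
\[
f-(\Pi z+\delta Kf)=\Pi b+K\delta f .
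\]
The cochain in parentheses is closed, and the right-hand side has norm at most $C\|\delta f\|_h$. Together with the bound on $\delta$ in (H1), this proves Theorem~\ref{thm:stab}(c).

If $\delta f=0$, then $f=\Pi Wf+\delta Kf$, so $\Pi$ is onto in cohomology. Next, let $\alpha$ be closed, $A$-orthogonal to the exact forms, and of unit norm. Suppose that $\Pi\alpha=\delta f$. Since $(\alpha,dWf)_A=0$, (H2) gives $\|\Pi\alpha\|_h\le C\varpi_h(\alpha)$. It also gives $\|\Pi\alpha\|_h^2=1+O(\varpi_h(\alpha))$. These forms lie in a finite-dimensional space, so we reach a contradiction for small $h$. This proves Theorem~\ref{thm:conv}(a).

For the source problem, put $e=u_h-\Pi u$. Then
\[
\|\delta e\|_h^2+\kappa\|e\|_h^2=\ip{\Pi(F-\kappa u)}{e}-\ip{\Pi du}{\delta e}.
\]
Apply (H2) to both terms, and test \eqref{eq:source} with $We$. This yields
\begin{equation}\label{eq:energy}
\|u_h-\Pi u\|_\delta\le C\big(\varpi_h(F-\kappa u)+\varpi_h(du)\big).
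\end{equation}
When $\kappa=0$, we have also used the Poincar\'e inequality and $\ker\delta=\Pi\ker d=\{0\}$. This proves (b) with the rates in (d) and (e).

\subsection{Eigenvalues}

Fix $i$. Let $Z=\ker\delta\subset C^k$, and let $J\ge i$ be chosen below. Let $u_l$, $l\le J$, be the orthogonal projection of $\Pi\alpha_l$ onto $Z^\perp$. Denote by $\cE$ the largest value of $\varpi_h$ on the forms $\alpha_l$ and $d\alpha_l$, $l\le J$. Denote by $\cG$ the largest modulus of the left-hand side of \eqref{eq:gram} on pairs of these forms of equal degree. By (H2), $\cG\le C\cE\to0$.

For $z\in Z$, the form $Wz$ is closed, hence $A$-orthogonal to $\alpha_l$. So (H2) gives $\|\Pi\alpha_l-u_l\|_h\le C\cE$. Since $\delta u_l=\Pi d\alpha_l$, we obtain
\begin{equation}\label{eq:gramu}
\ip{u_l}{u_m}=\delta_{lm}+O(\cE^2+\cG),\qquad \ip{\delta u_l}{\delta u_m}=\lambda_l\delta_{lm}+O(\cG).
\end{equation}
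Testing \eqref{eq:eigen} with $Wf$ and using (H2) gives
\begin{equation}\label{eq:quasi}
|\ip{\delta u_l}{\delta f}-\lambda_l\ip{u_l}{f}|\le C\cE\|f\|_\delta\qquad\text{for } f\in Z^\perp .
\end{equation}
By \eqref{eq:gramu} and the min-max principle, $\lambda_{i,h}\le\lambda_i+C(\cE^2+\cG)$.

For the lower bound, let $Y$ be the orthogonal complement of $u_1,\dots,u_J$ in $Z^\perp$, and let $f\in Y$. Write $Wf$ as the sum of a closed form, a combination of $\alpha_1,\dots,\alpha_J$, and a remainder $b$ with $\|b\|\le C\lambda_{J+1}^{-1/2}\|\delta f\|_h$. The cochain $f$ is orthogonal to $\delta Kf$ and to the images under $\Pi$ of the first two parts. Hence
\[
\|f\|_h^2=\ip{f}{\Pi b+K\delta f}\le C_0\big(\lambda_{J+1}^{-1/2}+h\big)\|f\|_h\|\delta f\|_h ,
\]
with $C_0$ independent of $J$. We fix $J$ so that $\|\delta f\|_h^2\ge4\lambda_i\|f\|_h^2$ on $Y$ for small $h$.

For $v\in\operatorname{span}(u_i,\dots,u_J)$ and $f\in Y$, \eqref{eq:quasi} gives $|\ip{\delta v}{\delta f}|\le C\cE\|v\|_h\|\delta f\|_h$. Therefore
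\[
\|\delta(v+f)\|_h^2\ge\big(\lambda_i-C(\cE^2+\cG)\big)\|v\|_h^2+\tfrac12\|\delta f\|_h^2\ge\big(\lambda_i-C(\cE^2+\cG)\big)\|v+f\|_h^2 .
\]
The cochains $v+f$ form a subspace of codimension $i-1$ in $Z^\perp$. We conclude that
\begin{equation}\label{eq:eigerr}
|\lambda_{i,h}-\lambda_i|\le C(\cE^2+\cG).
\end{equation}

Finally, expand $u_i=\sum_lc_lf_l$ in orthonormal discrete eigenvectors. If $\lambda_l\ne\lambda_i$, then $|\lambda_{l,h}-\lambda_i|\ge c(1+\lambda_{l,h})$ for small $h$, uniformly in $l$. This follows from \eqref{eq:eigerr} applied to the two indices adjacent to the cluster of $\lambda_i$. Take $f=\sum_{\lambda_l\ne\lambda_i}\operatorname{sign}(\lambda_{l,h}-\lambda_i)c_lf_l$ in \eqref{eq:quasi}. Then the part of $u_i$ outside the cluster has $\|\cdot\|_\delta$-norm at most $C\cE$.

This proves (c). The remaining rates follow from \eqref{eq:gram}, since the solutions in case (d) are smooth by elliptic regularity. \qed

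\section{Design by local reconstruction}\label{sec:design}

\subsection{Choice of the constants}\label{sec:constants}

Let $\gamma=1/(5(n+1))$. Let $\nu$ and $\Lambda\ge1$ be the vector field and the constant of Lemma~\ref{lem:boundary}; they are $0$ and $1$ if $\Omega=\Tor$. Set
\[
r_*=\frac{\gamma^2\eps}{10(n+1)} .
\]
Fix the ratio $r/\eps$ so small that $|z|\le5\Lambda r$ implies $|z|_{g_j}\le r_*$ for all $j$.

Each point of $\Real^n$ lies within distance $h$ of the center of its Voronoi cell. Comparing the sum in \eqref{eq:S} with an integral therefore gives $S=(s_+/\eps^2)^{1+n/2}+O(h/\eps)$ for $s\le4\eps^2$. Moreover $S$ is nondecreasing in $s$. Thus, for large $L=\eps/h$,
\begin{equation}\label{eq:size}
S\le1-\gamma\quad\text{if } s\le(1-\gamma)^2\eps^2,\qquad S\ge1\quad\text{if } s\ge(1+\gamma)^2\eps^2 .
\end{equation}
We fix $L$ so that $r\ge2h$, and so that \eqref{eq:size} holds for each pair $(g_j,\eps)$ and also with $(g,\eps)$ replaced by $(\Id,r)$. From now on $h$, $r$ and $\eps$ are comparable, and constants may depend on their ratios.

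Put $\mu_x=|\Vor(x)|/h^n$, and $\mu(\sigma)=\prod_{x\in\sigma}\mu_x$, with $\mu(\emptyset)=1$. The sum of the $\mu_x$ over any ball of radius $O(h)$ is bounded. For a $k$-simplex,
\begin{equation}\label{eq:wq}
w_\sigma\simeq h^{n-2k}\mu(\sigma)\sum_jq^j_\sigma,\qquad q^j_\sigma=h^{-n-2}\int_{U_\sigma}(1-S)_+\quad\text{(computed with $g_j$)} .
\end{equation}
By \eqref{eq:size}, these numbers have the following properties.
\begin{enumerate}
\item[(Q1)] $q^j_\tau\le q^j_\sigma\le C$ whenever $\sigma\subset\tau$.
\item[(Q2)] If $q^j_\sigma>0$, then $\sigma$ lies in a $g_j$-ball of radius $(1+\gamma)\eps$.
\item[(Q3)] If $\sigma$ lies in a $g_j$-ball of radius $(1-3\gamma)\eps$, then $q^j_\sigma\ge c>0$.
\end{enumerate}
For (Q3), restrict the integral to the points $y$ within $g_j$-distance $\gamma\eps$ of the center and to $(1-2\gamma)^2\eps^2<s<(1-\gamma)^2\eps^2$.

Properties (Q2) and (Q3) give Theorem~\ref{thm:stab}(a). Property (Q1) gives $\sum_xw_{\sigma\cup\{x\}}\le Ch^{-2}w_\sigma$, and hence $\|\delta\|\le C/h$.

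\subsection{Reconstruction functions parallel to the simplices}

Let $(g,\eps)$ be one of the pairs above, and let $G=\Lambda^kg^{-1}$. Write $\int_s$ for integration along the variable $s$, so that $\int_s(ds\wedge a+b)=\int a\,ds$ when $a$ and $b$ do not contain $ds$. On forms with bounded support in $s$, we have $d\int_s=-\int_sd$. We freely use that wedge products of differentials of Lipschitz functions are closed and obey the Leibniz rule.

For an integer $N\ge k+2$ and a $k$-cochain $f$, define
\begin{equation}\label{eq:L}
\Lf f=\int_s\phi_k(S)\sum_\sigma f(\sigma)\,d\psi_\sigma,\qquad
\phi_k(t)=\frac{N!\,(1-t)_+^{N-k-1}}{(N-k-1)!},
\end{equation}
where $d\psi_\sigma=d\psi_{x_0}\wedge\dots\wedge d\psi_{x_k}$.

Call a $1$-form on $\{S<1\}$ \emph{tame} if it is $O(1)\,dy+O(h^{-1})\,ds$. Set
\[
M=\sum_x\psi_x\,x,\qquad v=\sum_x\psi_x\,(x-y)=M-Sy .
\]
On $\{S<1\}$ we have $|v|\le ChS$, and the forms $h\,dS$, $dv_i$ and $dy_i$ are tame. All integrands below are supported in $0\le s\le Ch^2$. Therefore
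\begin{equation}\label{eq:tame}
\int_s\big(\text{bounded function}\times\text{wedge product of tame forms}\big)=O(h).
\end{equation}

\begin{lemma}[Reconstruction]\label{lem:rec}
Let $0\le k\le n$ and $N\ge k+2$.
\begin{enumerate}
\item[(i)] We have
\[
\Lf f(y)=\sum_\sigma\rho_\sigma(y)f(\sigma)\,G^{-1}\vec\sigma,\qquad 0\le\rho_\sigma\le Ch^{-2k}\mu(\sigma),
\]
and $\rho_\sigma(y)=0$ unless $\sigma$ lies in the $g$-ball of center $y$ and radius $(1+\gamma)\eps$. Moreover $\int\rho_\sigma\le Cw^g_\sigma$, and $\int\rho_\sigma=w_\sigma^g$ if $N=k+2$. Finally, $\|\Lf f\|^2\le C\sum_\sigma w^g_\sigma f(\sigma)^2$.
\item[(ii)] For $(k-1)$-cochains $f$, and the same $N$ in both degrees, $d\Lf f=\Lf\delta f$.
\item[(iii)] For each basis $k$-form $dy_I$, we have $\Lf\dR\,dy_I=dy_I+d\zeta_I$, where $\zeta_I$ is periodic and $\|\zeta_I\|_{L^\infty}\le Ch$. For $k=0$, $\Lf1=1$.
\end{enumerate}
\end{lemma}

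\begin{proof}
(i) Where $\psi_x>0$, we have $d\psi_x=m_x(ds+2g(x-y)\cdot dy)$. Subtracting the first factor from the others gives
\[
d\psi_\sigma=2^kk!\,\mathbf 1_{U_\sigma}\prod_{x\in\sigma}m_x\ \big(ds+2g(x_0-y)\cdot dy\big)\wedge G^{-1}\vec\sigma .
\]
So the formula holds with $\rho_\sigma=2^kk!\prod m_x\int\phi_k(S)\mathbf 1_{U_\sigma}\,ds$. The stated properties of $\rho_\sigma$ follow from \eqref{eq:wg} and \eqref{eq:size}. They imply $\sum_\sigma\rho_\sigma\le Ch^{-2k}$, and the Cauchy--Schwarz inequality gives the $L^2$ bound.

(ii) We have $\phi_{k-1}'=-\phi_k$ and $dS=\sum_xd\psi_x$. Hence
\[
d\Big(\phi_{k-1}(S)\sum_\sigma f(\sigma)\,d\psi_\sigma\Big)=-\phi_k(S)\sum_\tau\delta f(\tau)\,d\psi_\tau .
\]
Now apply $\int_s$.

(iii) The number $k!\,\dR\,dy_I(\sigma)$ is the determinant with rows $(1,x_I)$, $x\in\sigma$. The Cauchy--Binet formula gives
\[
k!\sum_\sigma\dR\,dy_I(\sigma)\,d\psi_\sigma=dS\wedge\bigwedge_{i\in I}dM_i=dS\wedge\bigwedge_{i\in I}(S\,dy_i+dv_i).
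\]
Expand the last product. The term without any $dv_i$ contributes $dy_I\int_0^1\phi_k(t)t^k/k!\,dt=dy_I$. After multiplication by $\phi_k(S)$, every other term has the form
\[
\pm\,d\big(v_i\,\phi_k(S)S^m\,dS\wedge\beta\big),
\]
where $\beta$ is a wedge product of forms $dv_l$ and $dy_l$. The form in parentheses is periodic, and its integral along $s$ is $O(h)$ by \eqref{eq:tame}.
\end{proof}

For the analysis in degree $k$, let $\Lf_j$ be the operator \eqref{eq:L} for the pair $(g_j,\eps)$ with $N=k+2$. It is used in degrees $k$ and $k-1$, and in both it is bounded from $\|\cdot\|_h$ to $L^2$. We write $\rho^j_\sigma$ for its densities in degree $k$. By (i),
\begin{equation}\label{eq:parallel}
G_j\alpha\cdot\Lf_jf=\sum_\sigma\rho^j_\sigma\,(\alpha\cdot\vec\sigma)\,f(\sigma)\quad\text{pointwise}.
\end{equation}
For constant $\alpha$ and $A_k$, this gives $\ip{\dR\alpha}{f}=\sum_j(a_jG_j\alpha,\Lf_jf)$. Constant forms are orthogonal to exact forms on $\Tor$. Hence (ii) and (iii) prove Theorem~\ref{thm:stab}(b).

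\subsection{Stability}

Let $\Lf_0$ be the operator \eqref{eq:L} for the pair $(\Id,r)$ with $N=n+2$, set to zero in degree $n+1$. It involves only simplices to which (Q3) applies, so it is bounded from $\|\cdot\|_h$ to $L^2$. Let $\eta_r$ be a standard even mollifier supported in $B(0,r)$. Let $\theta(y)=y+\Lambda r\,\nu(y)$, and let $\Psi$ be the bi-Lipschitz map of Lemma~\ref{lem:boundary}. Both maps are the identity if $\Omega=\Tor$. Define
\begin{equation}\label{eq:PiW}
\Pi_0\alpha=\dR\,\theta^*(\eta_r*\alpha),\qquad W_0=\theta^*\Lf_0,\qquad \Pi=\Pi_0\Psi^*,\qquad W=(\Psi^{-1})^*W_0 .
\end{equation}
Pullback by a bi-Lipschitz map is bounded in $L^2$ and commutes with $d$. So these are cochain maps, $W$ is bounded, and $\Pi W=\Pi_0W_0$. We have $|\Pi_0\alpha(\sigma)|\le Ch^k\avg_{B(b_\sigma,Ch)}|\alpha|$ and $w_\sigma\le Ch^{n-2k}\mu(\sigma)$. Hence $\Pi_0$ and $\Pi$ are bounded.

By Lemma~\ref{lem:boundary}(ii), $\Pi_0$ maps forms vanishing on $D_h$ into $C^k$, and $W_0$ maps $C^k$ to forms vanishing on $D_h$. Thus $\Pi:L^k\to C^k$ and $W:C^k\to V^k$.

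It remains to construct $K$. The difficulty is that some weights are arbitrarily small, so the homotopy must never pass through a simplex that is much lighter than the one it starts from.

\begin{lemma}[Homotopy]\label{lem:hom}
There is a map $K$ on periodic cochains of $\cX$, preserving the boundary condition, such that $1-\Pi_0W_0=\delta K+K\delta$ in degrees at most $n$ and $\|Kf\|_h\le Ch\|f\|_h$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} We work with finite oriented chains in the full simplex on the periodic lift of $X$. Let $P$ be the chain map transpose to $\Pi_0W_0$, and write $P\sigma=\sum_\tau P(\sigma,\tau)\tau$. It preserves the augmentation, since $\Lf_01=1$. By Lemma~\ref{lem:rec}(i), $|P(\sigma,\tau)|\le C\mu(\tau)$. If $P(\sigma,\tau)\neq0$, then $\tau$ lies within distance $2\Lambda r+3r\le5\Lambda r$ of a single point of $\conv\sigma$.

Let $Z_\sigma=X\cap B(\theta b_\sigma,r)$. Since $r\ge2h$, we have $\sum_{z\in Z_\sigma}\mu_z\ge c$. Define the averaged cone
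\[
c_\sigma\tau=\Big(\sum_{z\in Z_\sigma}\mu_z\Big)^{-1}\sum_{z\in Z_\sigma}\mu_z\,[z,\tau],
\]
where $[z,\tau]=0$ if $z\in\tau$. Then $\partial c_\sigma\beta=\beta$ for every reduced cycle $\beta$. For $\sigma\in\cX$ of dimension at most $n$, define recursively
\[
T\sigma=c_\sigma(\sigma-P\sigma-T\partial\sigma),
\]
where the last term is absent for vertices. By induction, the argument of $c_\sigma$ is a reduced cycle, and so $\partial T+T\partial=1-P$. The same induction, together with $\mu_x\le C$, gives
\begin{equation}\label{eq:T}
|T(\sigma,\tau)|\le C\mu(\tau\setminus\sigma).
\end{equation}
If $\sigma\subset D_h$, then $Z_\sigma$ and all simplices of $P\sigma$ lie in $D_h$, by Lemma~\ref{lem:boundary}(ii). So do all simplices of $T\sigma$.

\emph{Step 2: if $T(\sigma,\tau)\ne0$, then $q^j_\tau\ge c\,q^j_\sigma$ for every $j$.} Assume that $q^j_\sigma>0$, and measure all distances with $g_j$. By the recursion,
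\[
\tau=\{z_1,\dots,z_m\}\cup\tau_0,\qquad \sigma=\sigma_1\supset\dots\supset\sigma_m,\qquad |z_i-b_{\sigma_i}|\le r_* ,
\]
where either $\tau_0=\sigma_m$ or $\tau_0$ occurs in $P\sigma_m$.

Suppose first that $\tau_0=\sigma_m$ has diameter at least $\gamma\eps$. Let $(y,s)\in U_\sigma$ with $S<1$, so that $s<4\eps^2$. Each $\sigma_i$ has at most $n+1$ vertices and diameter at least $\gamma\eps$. Hence
\[
|b_{\sigma_i}-y|^2=\avg_{x\in\sigma_i}|x-y|^2-\avg_{x\in\sigma_i}|x-b_{\sigma_i}|^2<s-\frac{\gamma^2\eps^2}{2(n+1)}=s-5\eps r_* .
\]
It follows that $|z_i-y|^2\le|b_{\sigma_i}-y|^2+4\eps r_*+r_*^2<s$. So $(y,s)\in U_\tau$, and $q^j_\tau\ge q^j_\sigma$.

In all other cases, $\tau_0$ lies within distance $\gamma\eps$ of a point $y_0\in\conv\sigma_m$. In a convex representation of $y_0$, some vertex $x_*\in\sigma_m$ has coefficient at least $1/(n+1)$. The same vertex has coefficient at least $1/(n+1)$ in every $b_{\sigma_i}$. All these points therefore belong to
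\[
\tfrac1{n+1}\,x_*+\tfrac n{n+1}\conv\sigma .
\]
By (Q2), $\tau$ lies in a ball of radius $\frac n{n+1}(1+\gamma)\eps+\gamma\eps\le(1-3\gamma)\eps$. By (Q3) and (Q1), $q^j_\tau\ge c\,q^j_\sigma$.

\emph{Step 3: the bound.} By Step 2, $T\sigma$ is a chain of $\cX$, so $Kf(\sigma)=f(T\sigma)$ is well defined. Only simplices within distance $Ch$ of each other interact. For such simplices, $\sum_\tau\mu(\tau\setminus\sigma)\le C$ and $\sum_\sigma\mu(\sigma\setminus\tau)\le C$. Also $\mu(\sigma)\mu(\tau\setminus\sigma)=\mu(\tau)\mu(\sigma\setminus\tau)$.

For $f$ of degree $k+1$, the Cauchy--Schwarz inequality, \eqref{eq:wq}, \eqref{eq:T} and Step 2 now give
\[
\|Kf\|_h^2\le Ch^{n-2k}\sum_{T(\sigma,\tau)\ne0}\mu(\tau)\mu(\sigma\setminus\tau)\Big(\sum_jq^j_\tau\Big)f(\tau)^2\le Ch^2\|f\|_h^2 .\qedhere
\]
\end{proof}

This completes the proof of (H1).

\subsection{Consistency}

Set $o_\alpha(y)=h|\alpha(y)|+\avg_{z\in B(y,Ch)}|\alpha(z)-\alpha(y)|$. Then
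\[
\|o_\alpha\|\le C\omega_h(\alpha),\qquad \omega_h(\alpha)\le Ch\|\alpha\|_{H^1},\qquad \|o_\alpha\|_{L^1}\le Ch\|\alpha\|_{BV}.
\]
Since $D\theta=\Id+O(h)$, whenever $\sigma$ lies within distance $O(h)$ of $y$ we have
\begin{equation}\label{eq:local}
|\Pi_0\alpha(\sigma)-\alpha(y)\cdot\vec\sigma|\le Ch^ko_\alpha(y),\qquad
|\bar a_j(\sigma)-a_j(y)|\,|\alpha(y)|\le C(o_\alpha+o_{a_j\alpha})(y).
\end{equation}

\begin{lemma}[All reconstructions agree weakly]\label{lem:weak}
Let $\varphi$ and $\beta$ be $k$-forms in $L^2(\Tor)$ with $d\beta\in L^2$, and let $f\in C^k$. Then
\[
|(\varphi,\Lf_j\Pi_0\beta-\beta)|\le C\omega_h(\varphi)\|\beta\|_d,\qquad
|(\varphi,\Lf_jf-W_0f)|\le C\omega_h(\varphi)\|f\|_\delta .
\]
\end{lemma}

\begin{proof}
Let first $\beta=\sum_I\beta_I\,dy_I$ belong to $H^1$ and have degree $k$ or $k-1$. By \eqref{eq:local} and Lemma~\ref{lem:rec}, the form $\Lf_j\Pi_0\beta$ differs from $\sum_I\beta_I(dy_I+d\zeta_I)$ by at most $Ch\|\beta\|_{H^1}$ in $L^2$. Since $\beta_I\,d\zeta_I=d(\beta_I\zeta_I)-d\beta_I\wedge\zeta_I$, we obtain
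\begin{equation}\label{eq:dab}
\Lf_j\Pi_0\beta-\beta=da+b,\qquad \|a\|+\|b\|\le Ch\|\beta\|_{H^1}.
\end{equation}

Fourier series show that a general $\beta$ can be written as $\beta_1+d\beta_2$, with $\|\beta_1\|_{H^1}+\|\beta_2\|_{H^1}\le C\|\beta\|_d$. Apply \eqref{eq:dab} to $\beta_1$ and $\beta_2$, and use that $\Lf_j\Pi_0$ commutes with $d$. This gives \eqref{eq:dab} for $\beta$, with the bound $Ch\|\beta\|_d$.

Taking $\beta=W_0f$ and using Lemma~\ref{lem:hom}, we get
\[
\Lf_jf-W_0f=(\Lf_j\Pi_0\beta-\beta)+d\Lf_jKf+\Lf_jK\delta f .
\]
This is again of the form $da+b$, with $\|a\|+\|b\|\le Ch\|f\|_\delta$.

Both estimates thus hold with $h\|\varphi\|_{H^1}$ in place of $\omega_h(\varphi)$. By $L^2$-boundedness, they also hold with $\|\varphi\|$ in its place. To conclude, split $\varphi$ using $\|\varphi-\eta_r*\varphi\|+h\|\eta_r*\varphi\|_{H^1}\le C\omega_h(\varphi)$.
\end{proof}

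\begin{proof}[Proof of {\rm(H2)}]
Since $w_\sigma=\sum_j\bar a_j(\sigma)\int\rho^j_\sigma$, the relations \eqref{eq:parallel} and \eqref{eq:local} and the Cauchy--Schwarz inequality give
\[
\Big|\ip{\Pi_0\alpha}{f}-\sum_j(a_jG_j\alpha,\Lf_jf)\Big|\le C\varpi_h(\alpha)\|f\|_h .
\]
Because $\Psi$ is the identity outside $\Gamma_h$, we have $\|\Pi\alpha-\Pi_0\alpha\|_h\le C\|\alpha\|_{L^2(\Gamma_h)}$. So $\Pi_0$ may be replaced by $\Pi$ in this estimate.

Apply Lemma~\ref{lem:weak} with $\varphi=a_jG_j\alpha$, and recall that $\sum_ja_jG_j=A_k$. The sum over $j$ then equals $(A_k\alpha,W_0f)+O(\varpi_h(\alpha)\|f\|_\delta)$. For $f=\Pi_0\Psi^*\beta$, it equals $(A_k\alpha,\Psi^*\beta)+O(\varpi_h(\alpha)\|\beta\|_d)$. Finally, $W_0f-Wf$ and $\Psi^*\beta-\beta$ are supported in $\Gamma_h$, and their norms are at most $C\|f\|_h$ and $C\|\beta\|$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:gram}]
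For data in $BV\cap L^\infty$, use \eqref{eq:local} in $L^1$, the bound $|\Gamma_h|\le Ch$, and Lemma~\ref{lem:rec}(iii). Writing $\zeta^j_I$ for the potentials associated with $\Lf_j$, we find
\[
\ip{\Pi\alpha}{\Pi\beta}=\sum_{j,I}\int a_j\beta_I\,G_j\alpha\cdot(dy_I+d\zeta^j_I)+O(h).
\]
The products $a_j\beta_I\alpha$ belong to $BV$, so the terms containing $d\zeta_I^j$ are $O(h)$.

For smooth periodic data, $\Pi\alpha(\sigma)=\alpha(b_\sigma)\cdot\vec\sigma+O(h^{k+2})$ and $\bar a_j(\sigma)=a_j(b_\sigma)+O(h^2)$. Also $\sum_\sigma w_\sigma\le Ch^{-2k}$. The claim follows from Lemma~\ref{lem:quad}, applied to the functions $a_j\alpha_I\beta_{I'}$ after a partition of unity.
\end{proof}

Theorems~\ref{thm:stab} and~\ref{thm:conv} are now proved, up to the two lemmas in the appendices.

\section{Limits of diagonal Hodge operators}\label{sec:limits}

The next result applies to any family of flat cells, in particular to the $k$-dimensional entities of a polyhedral mesh.

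\begin{proposition}[The cone is necessary]\label{prop:cone}
Let $A$ be a bounded field of symmetric matrices on $\Tor$. Consider a sequence of finite families of flat oriented $k$-cells with weights $w_\sigma\ge0$. Suppose that
\[
\sum_\sigma w_\sigma\,\dR\alpha(\sigma)^2\to\int_\Tor A\alpha\cdot\alpha
\]
for every smooth $k$-form $\alpha$. Then $A(y)\in\cP_k$ almost everywhere.
\end{proposition}

\begin{proof}
Take $\alpha=\chi\alpha_0$ with $\alpha_0$ constant. Then $\dR\alpha(\sigma)=\bar\chi_\sigma\,\alpha_0\cdot\vec\sigma$, where $\bar\chi_\sigma$ is the mean of $\chi$ on $\sigma$ and $\vec\sigma$ is decomposable. So $\int\chi^2A$ is the limit of the matrices $\sum_\sigma w_\sigma\bar\chi_\sigma^2\,\vec\sigma\vec\sigma^T\in\cP_k$. Let $\chi$ concentrate at a Lebesgue point of $A$.
\end{proof}

For $2\le k\le n-2$, the Pl\"ucker relations make this a real restriction. For instance, let $n=4$, $k=2$ and $0<t<1$. The positive definite tensor $\Id+t\star$ is excluded, because $\operatorname{tr}(\star B)=0$ for all $B\in\cP_2$.

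\begin{proposition}[Second order is a barrier]\label{prop:barrier}
Consider weights $w_e\ge0$ on edges in $\Tor$ with lengths between $\ell$ and $1/2$. Suppose that $\sum_ew_e|\vec e|^2\ge n/2$, as consistency with $A_1=\Id$ requires in the limit. Then, for one of the $2n$ forms $\alpha=d\exp(2\pi\mathrm i\,m y_l)$, with $m\in\{1,2\}$ and $1\le l\le n$,
\[
\Big|\sum_ew_e|\dR\alpha(e)|^2-\int_\Tor|\alpha|^2\Big|\ge c\,\ell^2,
\]
where $c>0$ depends only on $n$.
\end{proposition}

\begin{proof}
Denote these forms by $\alpha_{l,m}$. Then $4|\alpha_{l,1}|^2-|\alpha_{l,2}|^2=0$, whereas
\[
4|\dR\alpha_{l,1}(e)|^2-|\dR\alpha_{l,2}(e)|^2=16\sin^4(\pi\vec e_l)\ge256\,\vec e_l^{\,4}.
\]
Multiply by $w_e$ and sum over $e$ and $l$. The result is at least $128\,\ell^2$.
\end{proof}

Thus, on $ch$-separated points, no positive diagonal operator has an energy consistency error $o(h^2)$ for the de Rham map. The order in \eqref{eq:gram} is optimal in this sense.

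\section{Conclusions}\label{sec:conclusions}

Orthogonality and isotropy are not needed for diagonal discrete Hodge operators once the simplices may overlap. The only obstruction on the material law is the algebraic condition of Proposition~\ref{prop:cone}, and it is void in dimension three.

Several points remain open. The constant $L$ has not been optimized, and $\cX$ may have many more simplices than a mesh on the same points, so we make no claim about practical efficiency. The stencil radius is governed by the largest hole in $X$; a version adapted to graded point sets is not proved here. Boundaries and material interfaces are not fitted, and in their presence we obtain only the rates of Theorem~\ref{thm:conv}(e). Finally, tensors on the relative boundary of $\cP_k$ are not covered.

\appendix

\section{Regularization of the boundary}\label{app:boundary}

\begin{lemma}\label{lem:boundary}
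Let $\Omega\ne\Tor$. There are a smooth vector field $\nu$ with $|\nu|\le1$ and a constant $\Lambda\ge1$, depending only on $\Omega$, with the following property. Fix $c_1,c_2>0$, and let $r=c_1h$ and $\theta=\mathrm{id}+\Lambda r\nu$. For small $h$, there are a closed set $D_h$, a set $\Gamma_h$ within distance $Ch$ of $\partial\Omega$, and a homeomorphism $\Psi$ of $\Tor$ such that:
\begin{enumerate}
\item[(i)] $\Psi$ and $\Psi^{-1}$ are $C$-Lipschitz and equal to the identity outside $\Gamma_h$, and $\Psi(D_h)=\Tor\setminus\Omega$;
\item[(ii)] if $y$ lies in the convex hull of a subset of $D_h$ of diameter at most $c_2h$, then $B(\theta y,3r)\subset D_h$.
\end{enumerate}
\end{lemma}

The lemma is used with $c_2$ equal to the constant in Theorem~\ref{thm:stab}(a).

\begin{proof}
A Lipschitz domain has a smooth field $\nu$ that points outward and is uniformly transversal to the boundary~\cite{HMT}. In coordinates that straighten $\nu$, the boundary is a Lipschitz graph. So the flow of $\nu$ gives bi-Lipschitz collar coordinates $(y_0,t)\in\partial\Omega\times(-t_0,t_0)$. Extend $t$ by $\pm t_0$ outside the collar. Then $t$ is Lipschitz, $\Omega=\{t<0\}$, and $\nu\cdot\nabla t=1$ in the collar.

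Let $t_\ell=\eta_\ell*t$ with $\ell=L'h$, and set $D_h=\{t_\ell\ge0\}$. We have
\[
|t_\ell-t|\le C\ell,\qquad |\nabla t_\ell|\le\operatorname{Lip}t,\qquad |D^2t_\ell|\le C/\ell,
\]
and $\nu\cdot\nabla t_\ell=1+O(\ell)$ where $|t|\le t_0/2$.

Take $\Lambda=8\max(1,\operatorname{Lip}t)$. For $y$ as in (ii), we have $t_\ell(y)\ge-Ch^2/\ell$. If $t_\ell(y)\ge t_0/4$, then (ii) is clear for small $h$. Otherwise, for $|z|\le3r$,
\[
t_\ell(\theta y+z)\ge\tfrac34\Lambda r-3r\operatorname{Lip}t-Ch^2/\ell ,
\]
which is positive if $L'$ is large. This proves (ii).

Let $0\le\chi\le1$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\tilde t=t+\chi\big(t/(L''\ell)\big)(t_\ell-t).
\]
For large $L''$ and small $h$, the function $\tilde t$ is uniformly Lipschitz, $\{\tilde t\ge0\}=D_h$, and $\frac12\le\nu\cdot\nabla\tilde t\le\frac32$ in the collar. The map $\Psi(y_0,t)=(y_0,\tilde t)$, extended by the identity, satisfies (i) with $\Gamma_h=\{|t|\le2L''\ell\}$.
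\end{proof}

\section{A second-order quadrature estimate}\label{app:quadrature}

\begin{lemma}\label{lem:quad}
Let $g=g_j$, $0\le k\le n$ and $\chi\in C_c^\infty(\Real^n)$. Summing over all $k$-simplices of the periodic lift,
\[
\sum_\sigma w^g_\sigma\,\chi(b_\sigma)\,\vec\sigma\vec\sigma^T=\Lambda^kg^{-1}\int\chi+O(h^2).
\]
\end{lemma}

\begin{proof}
We use neither periodicity nor the precise values of the $m_x$, only the bounds of Section~\ref{sec:design}. A linear change of variables therefore reduces the proof to $g=\Id$.

The difference $B$ of the two sides lies in the span of $\cP_k$. On this space, the supremum of $|Be\cdot e|$ over unit decomposable $e$ is a norm, because an element orthogonal to all $ee^T$ vanishes. After a rotation, it suffices to treat $e=dy_1\wedge\dots\wedge dy_k$.

Write $y=(y',y'')\in\Real^k\times\Real^{n-k}$ and $e''=dy_{k+1}\wedge\dots\wedge dy_n$. Take $N=k+2$ and $\phi=\phi_k$. We must evaluate
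\[
\int\sum_\sigma\rho_\sigma(y)\,(e\cdot\vec\sigma)^2\chi(b_\sigma)\,dy .
\]
Where $\rho_\sigma(y)\ne0$, Taylor's formula and the midpoint rule give
\[
(e\cdot\vec\sigma)\chi(b_\sigma)=\int_\sigma\chi(x',y'')\,dx'+(e\cdot\vec\sigma)\sum_{l>k}\partial_l\chi(y)\,(b_\sigma-y)_l+O(h^{k+2}).
\]
The remainder contributes $O(h^2)$.

\emph{Step 1: the first term contributes exactly $\int\chi$.} Fix $y''$. The proof of Lemma~\ref{lem:rec} applies on the slice $\Real^k\times\{y''\}$. For a compactly supported $k$-form $\beta$ on $\Real^k$, pulled back to $\Real^n$, consider the integral of $\Lf\dR\beta$ over the slice. By Lemma~\ref{lem:rec}(ii), it vanishes on derivatives of compactly supported forms. So it equals $c\int_{\Real^k}\beta$ for some $c$.

Taking $\beta=\chi_0(x'/t)e$ with $t\to\infty$, Lemma~\ref{lem:rec}(iii) gives $c=1$. For $k=0$, use $\Lf1=1$ instead. Now choose $\beta=\chi(x',y'')e$ and integrate over $y''$.

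\emph{Step 2: a first integration by parts.} Fix $l>k$ and put $\chi_1=\partial_l\chi$. It remains to show that
\[
\mathcal T=\int\chi_1\sum_\sigma\rho_\sigma\,(e\cdot\vec\sigma)^2(b_\sigma-y)_l\,dy=O(h^2).
\]
Let $\hat x=(1,x')$, with components indexed by $a=0,\dots,k$. Set
\[
M_a=\sum_x\psi_x\hat x_a,\qquad Q_a=\sum_x\psi_x\hat x_a(x-y)_l,
\]
so that $M_0=S$ and $Q_0=v_l$. Define
\[
\Xi=\sum_a(-1)^aQ_a\,dM_0\wedge\dots\wedge\widehat{dM_a}\wedge\dots\wedge dM_k .
\]
Apply the Cauchy--Binet formula to the vectors $(1+t(x-y)_l)\hat x$, and differentiate at $t=0$. Since $dy_l\wedge e''=0$, this gives
\[
(k+1)!\,\mathcal T=\int_{\Real^{n+1}}\chi_1\phi(S)\,d\Xi\wedge e''=-\int_{\Real^{n+1}}d\big(\chi_1\phi(S)\big)\wedge\Xi\wedge e'' .
\]

The form $\Xi$ does not change if $x'$ is replaced by $x'-y_0'$ in $\hat x$, for a constant $y_0'$, because this substitution is unimodular. At a given point $(y,s)$, choose $y_0'=y'$. For $a\ge1$, $Q_a$ then becomes $O(h^2)$ and $dM_a$ becomes the tame form $dv_a+S\,dy_a$. Thus $\Xi$ is $O(h)$ times a sum of wedge products of tame forms. By \eqref{eq:tame}, the term containing $d\chi_1$ is $O(h^2)$.

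In the term containing $d\phi(S)$, only $a=0$ survives. Writing $dM=dM_0\wedge\dots\wedge dM_k$, we obtain
\[
(k+1)!\,\mathcal T=-\int\chi_1\phi'(S)\,v_l\,dM\wedge e''+O(h^2).
\]

\emph{Step 3: a second integration by parts.} Let
\[
\Theta=\tfrac12\sum_xm_x\big(s-|x-y|^2\big)_+^2,\qquad E=\Theta-sS+|v'|^2/S,
\]
with $E=0$ where $S=0$. The function $E$ is locally Lipschitz, and $|E|\le Ch^2$ on $\{S<1\}$. We have $d\Theta=S\,ds+2v\cdot dy$. Modulo $dM_0,\dots,dM_k$, we also have $dv'\equiv-S\,dy'$, and hence $dE\equiv2v''\cdot dy''$.

Let $e''_l$ be $e''$ with the factor $dy_l$ removed. Then
\[
2v_l\,dM\wedge e''=\pm\,dE\wedge dM\wedge e''_l .
\]
The form $\phi'(S)\,dM$ is closed. The remaining integral therefore equals
\[
\pm\tfrac12\int E\,d\chi_1\wedge\phi'(S)\,dM\wedge e''_l .
\]
Finally, $dM=dS\wedge\bigwedge_{a=1}^k(dv_a+S\,dy_a)$ is $h^{-1}$ times a wedge product of tame forms. By \eqref{eq:tame}, the integral is $O(h^2)$.
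\end{proof}

\end{document}
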